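\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Common values of $\phi$ and $\sigma$ by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A25, 11N25, 11N64}

\begin{abstract}
We give a short proof of the theorem of Ford, Luca and Pomerance that
Euler's function $\phi$ and the sum-of-divisors function $\sigma$ have
infinitely many common values. It uses the Bombieri--Vinogradov and
Siegel--Walfisz theorems and Brun's upper bound sieve, and needs neither
prime chains nor twin primes. It produces $\exp((\log x)^{\alpha})$ common
values up to $x$, for some $\alpha>0$. We also find this many $n\le x$ which
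have more than $n^c$ preimages under each function, for some $c>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Do the ranges of Euler's function $\phi$ and the sum-of-divisors function
$\sigma$ meet in an infinite set? Each pair of twin primes supplies a common
value $\sigma(p)=\phi(p+2)$, so one expects that they do. The question was
raised by Erd\H os \cite{E59} and answered fifty years later by Ford, Luca and
Pomerance \cite{FLP}, who found at least $\exp((\log\log x)^{\alpha})$ common
values up to $x$ for some $\alpha>0$. Garaev \cite{Ga} showed that every
$\alpha$ is admissible here. Ford and Pollack proved that a uniform prime
$k$-tuples conjecture gives $x/(\log x)^{1+o(1)}$ common values \cite{FP1},
and, unconditionally, that most values of either function are missed by the
other \cite{FP2}.

The argument of \cite{FLP} has two cases. When there is an exceptional zero
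of a Dirichlet $L$-function, it takes twin primes from a theorem of
Heath-Brown \cite{HB}. Otherwise it combines Gallagher's density estimate
\cite{G} with the bound of Ford, Konyagin and Luca \cite{FKL} for prime
chains. The first case can be avoided by a suggestion of Konyagin
\cite[\S5]{FLP}, and the recent preprint \cite{OA} announces that Siegel
zeros do not exist, but the work in the second case remains. In this note we
give a proof which uses none of these results, only three textbook theorems.
It also improves the count.

\begin{thm}\label{thm1}
There are infinitely many solutions of $\phi(a)=\sigma(b)$. More precisely,
there is a constant $\alpha>0$ such that, for all large $x$, the two
functions have at least $\exp((\log x)^{\alpha})$ common values in $[1,x]$.
\end{thm}

Write $A(n)$ and $B(n)$ for the numbers of preimages of $n$ under $\phi$ and
under $\sigma$. The second theorem of \cite{FLP} provides a power of
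$\log\log x$ integers $n\le x$ for which both exceed a fixed power of $n$.
This too follows from our construction, with a better count.

\begin{thm}\label{thm2}
There are constants $c>0$ and $\alpha>0$ such that, for all large $x$, at
least $\exp((\log x)^{\alpha})$ integers $n\le x$ satisfy $A(n)>n^c$ and
$B(n)>n^c$.
\end{thm}

Section~\ref{sec:progressions} collects what we need about primes.
Theorem~\ref{thm1} is proved in Section~\ref{sec:descent}, and
Theorem~\ref{thm2} in Section~\ref{sec:popular}. Section~\ref{sec:further}
lists some open problems and explains how to make the argument effective,
with the count of \cite{FLP} in place of ours.

Here is the idea. Given an integer $z$, call a positive integer \emph{smooth}
if it has no prime factor exceeding $z$. Every smooth multiple $w$ of $z!$ is
the totient of a smooth number:
\begin{equation}\label{totient}
w=\phi(h),\qquad h=w\prod_{r\le z}\frac{r}{r-1},
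\end{equation}
the product being over primes. We therefore try to make $\sigma(b)/\phi(a)$ a
smooth multiple of $z!$. To bring in a factor $d\le z$, we put into $b$ a
prime of the form $dn-1$. This also brings in a large unwanted factor $n$,
which we shrink by finding primes
\[
q=nm+1,\qquad p=mrn'-1,
\]
where $r\le z$ is prime and $n'<n$. Putting $q$ into $a$ and $p$ into $b$
replaces $n$ by $rn'$, because
\begin{equation}\label{step}
n(p+1)=rn'(q-1).
\end{equation}
The Bombieri--Vinogradov theorem supplies such primes with the cofactors $m$
and $rn'$ exceeding $n$ by only a logarithmic factor, and the sieve shows that
$r$ can be taken large enough to outweigh this loss. We repeat the step until
the unwanted factor is at most $z$.

Several ingredients are borrowed. The identity \eqref{totient} is a special
case of \cite[(1.1)]{FLP}, and goes back to Erd\H os's observation that
factorials are totients. Playing primes in progressions against an upper bound
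sieve is a familiar way to control the factors of shifted primes; see
\cite[Lemma 2.6]{FLP}. We tell products of shifted primes apart by their
largest prime factors, as in \cite[\S3]{FLP}, and Section~\ref{sec:popular}
uses the pigeonhole argument of Erd\H os \cite{E35}, as does \cite[\S4]{FLP}.
Writing integers as quotients of products of shifted primes is a theme of
K\'atai \cite{Ka} and Elliott \cite{El}. What is new, as far as we know, is
the use of the descent \eqref{step} to reach a common value.

\section{Primes in progressions}\label{sec:progressions}

The letters $p,q,r$ are reserved for primes, $P(m)$ is the largest prime
factor of $m$, and $\pi(y;n,a)$ counts the primes $p\le y$ in the class
$a\bmod n$. All implied constants are absolute. Apart from the prime number
theorem and Mertens' estimates, we use the following three results.

\smallskip
\noindent\emph{The Bombieri--Vinogradov theorem} (\cite[Ch.~28]{Da}, with
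partial summation). There is a constant $D\ge3$ such that, for $y\ge3$,
\begin{equation}\label{BV}
\sum_{n\le \sqrt y/(\log y)^{D}}\ \max_{2\le u\le y}\ \max_{(a,n)=1}
\left|\pi(u;n,a)-\frac{\li(u)}{\phi(n)}\right|\ll\frac{y}{\log^3y}.
\end{equation}

\noindent\emph{The Siegel--Walfisz theorem} (\cite[Ch.~22]{Da}). For fixed
$E>0$, uniformly for $d\le(\log y)^E$ and $(a,d)=1$,
\begin{equation}\label{SW}
\pi(y;d,a)\sim\frac{y}{\phi(d)\log y}\qquad(y\to\infty).
\end{equation}

\noindent\emph{Brun's sieve} (\cite[Theorem 2.2]{HR}). If
$\rho(r)\le\min(2,r-1)$ residue classes are given modulo each prime $r\le y$,
then the number of positive integers $m\le y$ lying in none of them is
\begin{equation}\label{Brun}
\ll y\prod_{r\le y}\left(1-\frac{\rho(r)}r\right).
\end{equation}

Let $C\ge4$ be an integer constant, to be fixed in Lemma~\ref{sieve}.
Everything else depends on one integer $L$, which is always assumed to be
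sufficiently large; $o(\cdot)$ refers to $L\to\infty$. Put
\[
z=L^C,\qquad I=(L^3,z],\qquad H=\exp\bigl(L^{1/(3D)}\bigr).
\]
Thus $\log H\le L^{1/9}$, while $L$ and $z$ are fixed powers of $\log H$.

\begin{lem}\label{sieve}
The constant $C$ can be chosen so that the following holds for all $n\ge1$,
all $y\ge z$, and either sign. There are at most
\[
\frac1{10}\cdot\frac{ny}{\phi(n)\log y}
\]
integers $m\le y$ such that $nm\pm1$ is prime and $m$ has no prime factor
in~$I$.
\end{lem}

\begin{proof}
Apart from $O(\sqrt y)$ exceptions, such an $m$ has $nm\pm1>\sqrt y$. It then
avoids the class defined by $nm\pm1\equiv0\pmod r$ for each $r\le\sqrt y$ not
dividing $n$, as well as the class $0\bmod r$ for each $r\in I$. When both
classes are present they are different, and $1-2/r\le(1-1/r)^2$. By
\eqref{Brun} and Mertens' formula, the number of these $m$ is
\[
\ll y\prod_{r\le\sqrt y,\ r\nmid n}\left(1-\frac1r\right)
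\prod_{r\in I}\left(1-\frac1r\right)
\ll\frac{ny}{\phi(n)\log y}\cdot\frac1C .
\]
The implied constant does not depend on $C$, so any large $C$ will do.
\end{proof}

Call a positive integer $n$ \emph{good} if either $n\le z$ or, for both signs,
\begin{equation}\label{good}
\pi(n^2L;n,\pm1)\ge\frac{n^2L}{4\phi(n)\log(nL)}.
\end{equation}
Otherwise call it \emph{bad}.

\begin{lem}\label{bad}
For $2\le t\le H^2$, the number of bad $n\le t$ is $O(t/\log^2t)$.
\end{lem}

\begin{proof}
We may suppose that $t>z$. Take $y=t^2L$ in \eqref{BV}. Since $y\le H^6$, we
have $(\log y)^D\le6^DL^{1/3}\le\sqrt L$, so the sum includes every $n\le t$.
As $\li(n^2L)\ge n^2L/(2\log(nL))$, each bad $n\in(t/2,t]$ contributes
$\gg tL/\log t$ to it. The whole sum is $O(t^2L/\log^3t)$, so there are
$O(t/\log^2t)$ such $n$. Now add these bounds for $t,t/2,t/4,\dots$.
\end{proof}

The next lemma provides the two primes in \eqref{step}.

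\begin{lem}\label{primes}
Let $n$ be good, with $z<n\le HL$. There are more than $z\sqrt L$ primes of
each of the forms
\begin{enumerate}
\item[(a)] $nm+1$, with $m$ good and $z<m\le nL$;
\item[(b)] $nrm-1$, with $r\in I$, $m$ good and $m\le n/L^2$.
\end{enumerate}
All of these primes exceed $zL$.
\end{lem}

\begin{proof}
Put $y=nL\le H^2$ and $M=ny/(\phi(n)\log y)$. Then
$M\ge y/\log y\ge\frac12zL^{8/9}$, so $z\sqrt L=o(M)$. By \eqref{good}, for
each sign there are at least $M/4$ integers $k\le y$ with $nk\pm1$ prime.

For (a), discard those $k$ which are bad or at most $z$. By Lemma~\ref{bad},
this removes $o(M)$ of them.

For (b), first discard those $k$ with no prime factor in $I$. By
Lemma~\ref{sieve}, there are at most $M/10$ of these. Then discard every
$k=rm$ with $r\in I$ and $m$ bad. In this case $y/r\ge m>z\ge r$, whence
$y/r>\sqrt y$. So Lemma~\ref{bad} shows that the number of such $k$ is
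\[
\ll\sum_{r\le z}\frac{y}{r\log^2y}\ll\frac{y\log\log y}{\log^2y}=o(M).
\]
At least $M/8$ integers $k$ survive. Each has the form $rm$ with $r\in I$,
$m$ good and $m\le y/L^3=n/L^2$.

The last assertion holds because $n>z$, and $m>z$ in (a), while $r>L^3$ in (b).
\end{proof}

\section{The descent and the proof of Theorem \ref{thm1}}\label{sec:descent}

Put $K=\lfloor zL^{1/3}\rfloor$.

\begin{lem}\label{descent}
There are squarefree integers $a$ and $b$, composed of primes exceeding $zL$,
and a smooth multiple $w$ of $z!$, such that
\[
\sigma(b)=w\,\phi(a)\le e^K.
\]
\end{lem}

\begin{proof}
For each $d\le z$, \eqref{SW} gives $\gg H/\log H$ integers $n\le H$ with
$dn-1$ prime. Only $O(H/\log^2H)$ of them are bad, by Lemma~\ref{bad}, and
$zL$ is a power of $\log H$. We can therefore choose good integers
$n_1,\dots,n_z\le H$ such that the numbers $dn_d-1$ are distinct primes
exceeding $zL$. Let $b$ be the product of these primes, and let $a=1$ and
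$w=z!$. Then
\begin{equation}\label{invariant}
\sigma(b)=w\,n_1n_2\cdots n_z\,\phi(a).
\end{equation}

Suppose that some $n=n_d$ exceeds $z$. By Lemma~\ref{primes}(a), choose a
prime $q=nm+1$ not dividing $a$, with $m$ good and $z<m\le nL$. By
Lemma~\ref{primes}(b) applied to $m$, choose a prime $p=mrn'-1$ not dividing
$b$, with $r\le z$, $n'$ good and $n'\le m/L^2\le n/L$. Replace
\[
a,\ b,\ w,\ n_d\qquad\text{by}\qquad aq,\ bp,\ wr,\ n'.
\]
By \eqref{step}, this preserves \eqref{invariant}. Also, $a$ and $b$ are still
squarefree products of primes exceeding $zL$, $w$ is still a smooth multiple
of $z!$, and $n_d$ is still good.

Repeat this step as long as some $n_d$ exceeds $z$. Since it reduces $n_d$ by
a factor of at least $L$, each index $d$ is treated at most $\log H$ times.
Hence neither $a$ nor $b$ ever has more than $z(1+\log H)<z\sqrt L$ prime
factors, so the primes $q$ and $p$ can always be chosen as described. At the
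end every $n_d$ is at most $z$, and we absorb $n_1\cdots n_z$ into $w$.

Finally, each prime $p\mid b$ has $p+1\le zH^2\le H^3$, and so
\[
\log\sigma(b)\le3z(1+\log H)\log H\le6zL^{2/9}\le K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $a,b,w$ from Lemma~\ref{descent} and $h$ from \eqref{totient}. As $h$ is
smooth, it is coprime to $a$. Therefore
\[
\sigma(b)=\phi(h)\phi(a)=\phi(ha).
\]
This common value is at least $z!$, so there are infinitely many.

For the count, let $k$ be any product of distinct primes below $z$. Then $k$
is coprime to $b$ and $\sigma(k)$ is smooth. So
$\sigma(bk)=\sigma(k)w\,\phi(a)$ is again a common value, by \eqref{totient}
with $\sigma(k)w$ in place of $w$. It remains to find many different values
of $\sigma(k)$.

By Lemma~\ref{sieve} with $n=1$ and $y=z$, at least $z/(2\log z)$ primes $p<z$
have $P(p+1)>L^3$. At most $z/L^3$ of them share a given value of $P(p+1)$.
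Since $L^3/(2\log z)\ge L$, we can select $L$ primes $p<z$ for which the
numbers $P(p+1)$ are distinct. Let $k$ run over the $2^L$ divisors of their
product. The values $\sigma(k)\le z^L$ are all different: if two of them are
compared and shared factors $p+1$ are cancelled, the largest remaining
$P(p+1)$ divides only one side.

We have found $2^L$ common values, each at most
$e^Kz^L\le\exp(z^2)=\exp(L^{2C})$. Given a large $x$, take
$L=\lfloor(\log x)^{1/(2C)}\rfloor$. The theorem follows with $\alpha=1/(3C)$.
\end{proof}

\section{Popular common values of $\phi$ and $\sigma$}\label{sec:popular}

To prove Theorem~\ref{thm2}, we build a popular value of each function into
the common values just constructed. Keep $a,b,w$ and the $2^L$ numbers $k$
from Section~\ref{sec:descent}.

Among the primes in $(z+1,zL)$, let $\PP$ consist of those $p$ for which $p+1$
is smooth, and $\QQ$ of those $q$ for which $q-1$ is smooth and good. An
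integer up to $zL$ with a prime factor in $I$ is smooth, since the cofactor is
less than $z$. Hence Lemma~\ref{sieve} (with $n=1$ and $y=zL$) and
Lemma~\ref{bad} give
\[
\#\PP,\ \#\QQ\ \ge\ \frac{zL}{2\log(zL)}\ \ge\ K\sqrt L .
\]
Since $\binom NK\ge(N/K)^K$ for $N\ge K$, there are at least $L^{K/2}$
products $a'$ of $K$ distinct primes from $\QQ$, and at least as many products
$b'$ of $K$ distinct primes from $\PP$. The numbers $\phi(a')$ and
$\sigma(b')$ are smooth and at most $(zL)^K$. There are at most
$z^{2z}\le2^K$ such integers, because each prime up to $z$ occurs in them with
exponent less than $z^2$. So there are smooth integers $u,v\le(zL)^K$ such
that each of the equations
\[
\phi(a')=u,\qquad\sigma(b')=v
\]
has at least $L^{K/2}2^{-K}\ge L^{K/3}$ solutions of this kind.

Fix one solution $a'$. For each prime $q\mid a'$, apply Lemma~\ref{primes}(b)
with $n=q-1$ to get a prime $p=(q-1)rm-1>zL$. Here $m\le z/L$, so $p+1$ is a
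smooth multiple of $q-1$, and $p+1\le z^3$. As $b$ has at most $K$ prime
factors and $2K<z\sqrt L$, these $K$ primes may be taken distinct and not
dividing $b$. Their product $b_1$ satisfies $\sigma(b_1)=us\le z^{3K}$, where
$s$ is a smooth integer. Now consider the $2^L$ distinct numbers
\[
n=\sigma(bb_1)\,v\,\sigma(k)=\phi(a)\,u\cdot wsv\sigma(k).
\]
The first expression shows that $n=\sigma(bb_1b'k)$ for every solution $b'$.
By \eqref{totient}, $wsv\sigma(k)=\phi(h)$ with $h$ smooth, so the second
shows that $n=\phi(aa'h)$ for every solution $a'$. In each case the factors
are pairwise coprime, as $h$ and $k$ are smooth, the primes in $a'$ and $b'$
lie in $(z,zL)$, and those in $a$, $b$ and $b_1$ exceed $zL$. Thus
\[
A(n),\,B(n)\ge L^{K/3}=z^{K/(3C)},\qquad
n\le e^Kz^{3K}(zL)^Kz^L\le z^{6K}\le\exp(z^2).
\]
Choosing $L=\lfloor(\log x)^{1/(2C)}\rfloor$ once more proves
Theorem~\ref{thm2}, with $c=1/(20C)$ and $\alpha=1/(3C)$.\qed

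\section{Further problems}\label{sec:further}

\begin{enumerate}
\item Theorem~\ref{thm1} is still far from the conditional count in
\cite{FP1}. Can a descent of this kind give $x^{1-o(1)}$ common values up
to~$x$?

\item Infinitely many solutions with both arguments squarefree are asked for
in \cite[\S5]{FLP}. In our solution $\sigma(b)=\phi(ha)$, both $a$ and $b$ are
squarefree, but $h$ is not. Can $h$ be made squarefree as well?
\end{enumerate}

\medskip
\noindent\textbf{Remarks.}
The estimates \eqref{BV} and \eqref{SW} rest on Siegel's theorem, so the
proofs above do not say how large $x$ must be, whereas those of \cite{FLP} are
effective. One can recover effectivity, with the count
$\exp((\log\log x)^\alpha)$ in both theorems, by choosing $L$ in the spirit of
Konyagin's suggestion.

We used \eqref{BV} and \eqref{SW} only for $L\le y\le e^L$. Their proofs
\cite[Chs.~20, 22, 28]{Da} are effective unless, for some such $y$, the
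Dirichlet series of a real primitive character of conductor $m\le(\log y)^E$
has a real zero $\beta>1-(\log y)^{-1/2}$; here $E$ is an absolute constant.
Call $L$ exceptional if this happens. The effective bound $1-\beta\gg1/m$
\cite[Ch.~14]{Da} then gives
\[
(\log L)^{1/2}\ll m\le L^E,\qquad\text{and also}\qquad 1-\beta<m^{-1/(2E)}.
\]
By Tatuzawa's theorem \cite{Ta}, the last inequality holds for at most one
real primitive character whose conductor exceeds an effectively computable
bound. So for large $L$, the integers $L$ and
$\lfloor(\log L)^{1/(3E)}\rfloor$ cannot both be exceptional, since their
ranges for $m$ are disjoint. With $L=\lfloor(\log x)^{1/(2C)}\rfloor$, we run
the argument with one of the two that is not.

\end{document}
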